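\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\conf}{\mathrm{Conf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\dv}{\underline{\dim}\,}

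\title{Rigid Objects and Donaldson-Thomas Orbits in Cluster Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Q,W)$ be a Jacobi-finite quiver with potential. We prove that the complex of rigid objects of its cluster category is connected whenever two parallel arrows of $Q$ are absent from $W$. This happens, for instance, when some multiple arrow lies on no oriented cycle. The rest of the quiver is arbitrary. The proof follows a rigid object along its orbit under the suspension, which is the categorical Donaldson-Thomas transformation.

The theorem applies to a family of Kac-Moody double Bott-Samelson cells of unbounded dimension. It also gives a sufficient condition for the additive reachability conjecture, and proves that conjecture for four-vertex quivers having a multiple arrow on no oriented cycle. We do not prove the conjecture in general.
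\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Donaldson-Thomas Transformation and Reachability Conjecture}

Shen and Weng \cite{SW} constructed cluster structures on double Bott-Samelson cells, and showed by means of maximal green sequences that their Donaldson-Thomas transformations are cluster transformations. They conjectured that the isomorphisms induced by Legendrian isotopies are cluster transformations too. Behind this lies a question of uniqueness: can there be seeds that mutation never reaches?

For skew-symmetric exchange matrices the question has a categorical form. A Jacobi-finite quiver with potential $(Q,W)$ has a cluster category $\cC_{Q,W}$ with a canonical cluster-tilting object $T$ \cite{Ami}. Cluster-tilting objects play the role of seeds. The suspension $[1]$ plays the role of the Donaldson-Thomas transformation, and a reddening sequence is a path of mutations between $T$ and $T[1]$. An object is \emph{reachable} if it lies in $\add T'$ for some $T'$ obtained from $T$ by mutations. We consider the \emph{additive reachability conjecture} \cite[Conjecture 2.9]{BFL} in the following setting.

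\begin{conj}\label{reach}
If $W$ is non-degenerate and $Q$ has a reddening sequence, then every rigid object of $\cC_{Q,W}$ is reachable.
\end{conj}

This is known for acyclic quivers \cite{BMRRT,Hub}, for cluster categories of hereditary categories \cite{FG}, and for mutation-finite quivers, where Yurikusa \cite{Yur} recently settled the remaining cases. Sakamoto \cite{Sak} proved the monoidal counterpart in acyclic type. These results rely on a hereditary category or on the density of the $g$-vector fan. A general double Bott-Samelson cell offers neither.

Let $\Delta(\cC)$ be the \emph{complex of rigid objects} of $\cC$. Its vertices are the isomorphism classes of indecomposable rigid objects, reachable or not. A set of vertices spans a simplex if its direct sum is rigid. By induction on the number of vertices of $Q$, Conjecture \ref{reach} reduces to the connectedness of such complexes (see Section \ref{sec.reach}). Our main result is the following.

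\begin{thm}[Theorem \ref{main}]\label{intro.main}
Let $(Q,W)$ be Jacobi-finite. If $Q$ has two arrows $p\to q$, with $p\neq q$, that do not occur in $W$, then $\Delta(\cC_{Q,W})$ is connected.
\end{thm}

A set of at least two parallel arrows lying on no oriented cycle will be called a \emph{separating multiple arrow}. If $Q$ has one, the theorem applies to every Jacobi-finite potential. The mere presence of parallel arrows is not enough: for the quiver of the once-punctured torus the complex is disconnected (see \cite[Example 4.3]{Pla} and \cite{Yur}).

The proof has two steps. First we show that every connected component of $\Delta(\cC)$ is preserved by $[2]$ (Proposition \ref{serre}). For this we minimize a count of extensions, and observe that resolving a self-extension lowers the count. The idea is modelled on surgery of arcs on surfaces \cite{Hat}. Its categorical ingredients are due to Palu \cite{Pal}, J{\o}rgensen \cite{Jor} and Fei \cite{Fei}.

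Second, for any object $Y$ we show that the sequence
\[
\dots,\ \dim\Hom(T_p,Y),\ \dim\Hom(T_q,Y),\ \dim\Hom(T_p,Y[1]),\ \dim\Hom(T_q,Y[1]),\ \dots
\]
is convex. A component preserved by $[2]$ must therefore contain an object at which the first two displayed numbers agree. The classical dimension count for the Kronecker quiver forces both to vanish, and this ties the component to the fixed vertex $T_p[1]$.

\subsection{Applications}

We write $B_R$ for the skew-symmetric exchange matrix of a quiver $R$.

\begin{thm}[Theorem \ref{criterion}]
Suppose that every connected full subquiver $R$ with $\det B_R\neq0$ of a quiver mutation equivalent to $Q$ can be mutated to a quiver that is acyclic or has a separating multiple arrow. Then Conjecture \ref{reach} holds for $Q$.
\end{thm}

\begin{cor}[Corollary \ref{four}]
Conjecture \ref{reach} holds for all four-vertex quivers with a separating multiple arrow.
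\end{cor}

These include infinitely many quivers that are neither mutation-acyclic nor mutation-finite (Example \ref{vortex}).

Now let $\C$ be a symmetric generalized Cartan matrix with index set $I_1\sqcup I_2$. Let $b$ and $d$ be positive braids, and let $b^\circ$ be $b$ read backwards.

\begin{thm}[Theorem \ref{bs}]\label{intro.bs}
Suppose that $db^\circ$ has a word $\mathbf{u}\mathbf{v}\mathbf{u}'\mathbf{v}'$, where $\mathbf{u},\mathbf{u}'$ are words in $I_1$ and $\mathbf{v},\mathbf{v}'$ are words in $I_2$. Suppose that $\C_{ij}\leq-2$ for some letter $i$ common to $\mathbf{u},\mathbf{u}'$ and some letter $j$ common to $\mathbf{v},\mathbf{v}'$. Then the cluster category of the double Bott-Samelson cell $\conf^b_d(\mathcal{B})$ has a connected complex of rigid objects.
\end{thm}

\subsection{Further Questions}

These results fall short of Conjecture \ref{reach}, even for the cells in Theorem \ref{intro.bs}. Connectedness of $\Delta(\cC)$ joins any two cluster-tilting objects by a chain in which consecutive terms share a summand. To refine the chain into mutations one needs connectedness for all subquivers in the mutation class, and these need not inherit our hypothesis.

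\vspace{6pt}
\noindent\textbf{Simple Arrows.} If only one arrow $p\to q$ is absent from $W$, our estimates no longer give convexity.

\begin{prob}
Is $\Delta(\cC_{Q,W})$ connected whenever $Q$ has an arrow lying on no oriented cycle?
\end{prob}

\noindent\textbf{Longer Words.} In Theorem \ref{intro.bs} the word passes through each of $I_1$ and $I_2$ twice.

\begin{prob}
Does the theorem hold for three or more passes? A first test is the word $(1,2,1,2,1,2)$ with $\C_{12}\leq-2$.
\end{prob}

\section{Concave Functions and Components of the Rigid Complex}

Throughout, $\cC$ is a nonzero $\mathbb{C}$-linear, Hom-finite, Krull-Schmidt, $2$-Calabi-Yau triangulated category with a cluster-tilting object. Cluster-tilting objects are taken to be basic. The results that we quote are stated in Appendix \ref{app}. We set
\[
e_U(Y):=\dim\Hom(U,Y[1])=\dim\Hom(Y,U[1]).
\]
The indecomposable summands of a nonzero rigid object lie in a single connected component of $\Delta(\cC)$. For nonzero rigid objects we write $Y\sim Y'$ if their components coincide.

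\subsection{Extensions and the Index}

Fix a cluster-tilting object $S=S_1\oplus\dots\oplus S_n$, and let $\ind=\ind_S$ be the index with respect to $S$. It takes values in $\mathbb{Z}^n$.

\begin{lem}\label{polyhedral}
For each object $U$ there is a function $\phi_U$ on $\mathbb{R}^n$, which is a maximum of finitely many integral linear forms, with the following properties.
\begin{enumerate}
\item We have $e_U(Y)\geq\phi_U(\ind Y)$ for every object $Y$.
\item Given $U$, $U'$ and $g\in\mathbb{Z}^n$, there is an object $Y$ whose index is a positive multiple of $g$, and for which equality holds in (1) for both $U$ and $U'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a triangle $S^1\xrightarrow{f}S^0\to Y\to S^1[1]$ with $S^0,S^1\in\add S$, and put $g=\ind Y$. Consider the $\End(S)$-modules $M=\Hom(S,U)$ and $M'=\Hom(S,U[1])$. The sequence
\[
\Hom(S^0,U)\to\Hom(S^1,U)\to\Hom(Y,U[1])\to\Hom(S^0,U[1])\to\Hom(S^1,U[1])
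\]
is exact. In the notation of Theorem \ref{fei}, it gives
\begin{equation}\label{eU}
e_U(Y)=h(f,M)-g\cdot\dv M+h(f,M').
\end{equation}
Define $\phi_U(g):=f_M(g)-g\cdot\dv M+f_{M'}(g)$. For any submodule $L\subset M$ we have $h(f,M)\geq h(f,L)\geq g\cdot\dv L$. Hence $h(f,M)\geq f_M(g)$, and likewise for $M'$. This proves (1).

For (2), apply Theorem \ref{fei} to the four modules attached to $U$ and $U'$, and choose one integer $N$ that works for all of them. Let $Y$ be the cone of a general morphism in $\add S$ of weight $Ng$. Then \eqref{eU} gives both equalities.
\end{proof}

The first half of the next proof is a special case of a duality of Palu \cite{Pal}.

\begin{lem}\label{resolve}
Let $T$ be a cluster-tilting object and let $Y$ be an object that is not rigid. Then there is a triangle $Y\to E\to Y\to Y[1]$ with $e_T(E)<2e_T(Y)$. Moreover $e_U(E)\leq2e_U(Y)$ for every object $U$.
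\end{lem}

\begin{proof}
We first find $\gamma:Y\to Y[1]$ with $\Hom(T,\gamma)\neq0$. Pick a nonzero $\epsilon:Y\to Y[1]$. If $\Hom(T,\epsilon)\neq0$, take $\gamma=\epsilon$. Otherwise, a triangle $T^1\to T^0\to Y\to T^1[1]$ with $T^0,T^1\in\add T$ shows that $\epsilon$ factors through some $u:T^1[1]\to Y[1]$. Serre duality gives $\eta:Y[1]\to Y[2]$ with $\eta\epsilon\neq0$. Then $\eta u\neq0$, so we may take $\gamma=\eta[-1]$.

Complete $\gamma$ to a triangle $Y\to E\to Y\xrightarrow{\gamma}Y[1]$. For any $U$ the sequence
\[
\Hom(U,Y)\xrightarrow{\gamma}\Hom(U,Y[1])\to\Hom(U,E[1])\to\Hom(U,Y[1])
\]
is exact. Therefore $e_U(E)\leq2e_U(Y)-\rank\Hom(U,\gamma)$.
\end{proof}

\subsection{A Minimization Argument}

\begin{defn}
A \emph{concave function} is a function on the objects of $\cC$ of the form $\nu=\lambda\circ\ind_S$, with $S$ cluster-tilting and $\lambda:\mathbb{Z}^n\to\mathbb{Q}$ linear, such that $\nu(E)\geq\nu(X)+\nu(Y)$ for every triangle $X\to E\to Y\to X[1]$.
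\end{defn}

\begin{prop}\label{minimize}
Let $\nu$ be a concave function. If two cluster-tilting objects $T$ and $T'$ each have a summand on which $\nu$ is positive, then $T\sim T'$.
\end{prop}

\begin{proof}
Write $\nu=\lambda\circ\ind_S$. Cover $\mathbb{R}^n$ by finitely many rational polyhedral cones on each of which $\phi_T$ and $\phi_{T'}$ are linear. Applying Lemma \ref{polyhedral}(2) to generators of these cones, we get objects $Y_1,\dots,Y_s$ with
\[
e_T(Y_j)=\phi_T(\ind Y_j),\qquad e_{T'}(Y_j)=\phi_{T'}(\ind Y_j),
\]
such that each cone is generated by some of the vectors $\ind Y_j$. Since $\lambda\neq0$, the set $P=\{j\mid\nu(Y_j)>0\}$ is nonempty. For $0\leq t\leq1$ put
\[
\ell_t:=(1-t)e_T+te_{T'},\qquad m_t:=\min_{j\in P}\frac{\ell_t(Y_j)}{\nu(Y_j)}\geq0 .
\]
Then $\ell_t(Y_j)\geq m_t\nu(Y_j)$ for all $j$, because for $j\notin P$ the right side is at most $0$.

Let $Y$ be any object. Write $\ind Y=\sum c_j\ind Y_j$ with $c_j\geq0$, using the generators of a single cone. By Lemma \ref{polyhedral}(1),
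\begin{equation}\label{lower}
\ell_t(Y)\geq\sum c_j\ell_t(Y_j)\geq m_t\,\nu(Y).
\end{equation}
Call $Y$ \emph{$t$-optimal} if $\ell_t(Y)=m_t\nu(Y)$. A direct sum of $t$-optimal objects is $t$-optimal.

We claim that every $t$-optimal object $Y$ is rigid. If it is not, apply Lemma \ref{resolve} with $T$ when $t<1$, and with $T'$ when $t=1$. The resulting object $E$ satisfies
\[
\ell_t(E)<2\ell_t(Y)=2m_t\nu(Y)\leq m_t\nu(E),
\]
which contradicts \eqref{lower}.

For $j\in P$, let $A_j$ be the set of $t$ for which $Y_j$ is $t$-optimal. These finitely many closed sets cover $[0,1]$. If $A_j$ meets $A_k$, then $Y_j\oplus Y_k$ is rigid by the claim, so $Y_j\sim Y_k$. As $[0,1]$ is connected, all $Y_j$ with $j\in P$ and $A_j\neq\emptyset$ lie in one component.

Finally, apply \eqref{lower} with $t=0$ to a summand of $T$ on which $\nu$ is positive. We obtain $m_0=0$. Hence, if $0\in A_j$, then $e_T(Y_j)=0$, and $Y_j$ is a nonzero object of $\add T$. In the same way, if $1\in A_k$, then $Y_k$ is a nonzero object of $\add T'$. Thus $T\sim Y_j\sim Y_k\sim T'$.
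\end{proof}

\subsection{The Action of the Suspension}

Let $\theta_S$ be the skew-symmetric matrix of Theorem \ref{index}. By that theorem, $\lambda\circ\ind_S$ is concave whenever the row vector $\lambda\theta_S$ has no positive entry.

\begin{lem}\label{cases}
Let $S$ be a cluster-tilting object.
\begin{enumerate}
\item If $\theta_S$ is invertible over $\mathbb{Q}$, then $S\sim S[1]$.
\item If $\theta_S$ is singular, then $S\sim S[2]$, and every cluster-tilting object $T'$ satisfies $T'\sim S$ or $T'\sim S[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inverse $(c_{ij})$ of $\theta_S$ is skew-symmetric and nonzero. Choose $i,j$ with $c_{ij}>0$, and let $\lambda$ be minus the sum of the $i$th and $j$th rows of this inverse. Then $\lambda\theta_S$ has entries $-1$ and $0$, so $\nu=\lambda\circ\ind_S$ is concave. We have
\[
\nu(S_i)=-c_{ji}>0,\qquad\nu(S_j[1])=-\nu(S_j)=c_{ij}>0.
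\]
Proposition \ref{minimize} gives $S\sim S[1]$.

(2) Choose $\lambda\neq0$ with $\lambda\theta_S=0$. Then $\nu=\lambda\circ\ind_S$ is additive on triangles. In particular both $\nu$ and $-\nu$ are concave, and $\nu(Y[1])=-\nu(Y)$. After a change of sign we may assume that $\nu(S_i)>0$ for some $i$. Since $\nu(S_i[2])=\nu(S_i)$, Proposition \ref{minimize} gives $S\sim S[2]$.

Every object is the cone of a morphism in $\add T'$, so $\nu$ cannot vanish on all summands of $T'$. If it is positive on one of them, then $T'\sim S$. If it is negative on one of them, then Proposition \ref{minimize} applied to $-\nu$ gives $T'\sim S[1]$.
\end{proof}

\begin{prop}\label{serre}
We have $Y\sim Y[2]$ for every nonzero rigid object $Y$.
\end{prop}

\begin{proof}
Choose a cluster-tilting object $S$ with $Y\in\add S$. The suspension is an automorphism of $\Delta(\cC)$, so $S\sim S[1]$ implies $S[1]\sim S[2]$. Thus $S\sim S[2]$ in both cases of Lemma \ref{cases}.
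\end{proof}

\section{Parallel Arrows and Donaldson-Thomas Orbits}\label{sec.main}

In this section $T$ is a cluster-tilting object of $\cC$ such that $J=\End(T)$ is the Jacobian algebra of a quiver with potential $(Q,W)$. We assume that $p\neq q$ and that
\[
\text{two distinct arrows }\alpha_1,\alpha_2:p\to q\text{ do not occur in }W.
\]
This assumption is unchanged by reversing all arrows, so we are free to fix conventions. An arrow $i\to j$ is a morphism $T_i\to T_j$. It therefore acts on a $J$-module $M$, such as $FY:=\Hom(T,Y)$, by a linear map $M_j\to M_i$. We write $L_i$ for the simple module at $i$, and put
\[
d_i(Y):=\dim\Hom(T_i,Y).
\]

\subsection{Three Estimates}

\begin{lem}\label{kronecker}
Let $M$ and $N$ be $J$-modules with dimension vectors $(m_i)$ and $(n_i)$. Then
\[
\dim\Ext^1_J(N,M)\geq2n_qm_p-n_pm_p-n_qm_q .
\]
The inequality is strict if $M=N$ and $(m_p,m_q)\neq(0,0)$.
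\end{lem}

\begin{proof}
Given linear maps $\varphi_1,\varphi_2:N_q\to M_p$, define a representation on $M\oplus N$ as follows. The arrow $\alpha_s$ acts by
$\left(\begin{smallmatrix}\alpha_s&\varphi_s\\0&\alpha_s\end{smallmatrix}\right)$,
and all other arrows act diagonally. This representation is nilpotent, being an extension of nilpotent ones. No cyclic derivative of $W$ involves $\alpha_1$ or $\alpha_2$, so each of them acts diagonally, and hence by zero. We thus obtain a $J$-module, and a linear map
\[
\Hom_{\mathbb{C}}(N_q,M_p)^{\oplus2}\longrightarrow\Ext^1_J(N,M).
\]
If $(\varphi_1,\varphi_2)$ is in its kernel, a splitting gives linear maps $\psi_p:N_p\to M_p$ and $\psi_q:N_q\to M_q$ with $\varphi_s=\alpha_s\psi_q-\psi_p\alpha_s$ for $s=1,2$. So the kernel has dimension at most $n_pm_p+n_qm_q$. In the last case of the lemma, $(\psi_p,\psi_q)=(\mathrm{id},\mathrm{id})$ is a nonzero pair giving $\varphi_1=\varphi_2=0$, and this bound drops by one.
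\end{proof}

\begin{prop}\label{estimates}
Let $Y$ be an object of $\cC$.
\begin{enumerate}
\item If $Y$ is rigid and $d_p(Y)=d_q(Y)$, then $d_p(Y)=0$.
\item We have $d_p(Y)+d_p(Y[1])\geq2d_q(Y)$.
\item We have $d_q(Y[-1])+d_q(Y)\geq2d_p(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=FY$, and take a triangle $T^1\to T^0\to Y\to T^1[1]$ with $T^0,T^1\in\add T$. It gives a projective presentation $FT^1\to FT^0\to M\to0$. For a $J$-module $N$ set
\[
\mathsf{E}(N):=\coker\bigl(\Hom_J(FT^0,N)\to\Hom_J(FT^1,N)\bigr).
\]
Then $\Ext^1_J(M,N)$ is a subspace of $\mathsf{E}(N)$, and the functor $\mathsf{E}$ preserves surjections. Applying $\Hom(-,X)$ to the triangle shows that $\mathsf{E}(FX)$ embeds in $\Hom(Y,X[1])$ for every object $X$.

(1) Taking $X=Y$ we get $\Ext^1_J(M,M)=0$. If $d_p(Y)=d_q(Y)\neq0$, this contradicts the strict inequality of Lemma \ref{kronecker}.

(2) The module $FT_p$ surjects onto $L_p$. Hence
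\[
d_p(Y[1])=\dim\Hom(Y,T_p[1])\geq\dim\mathsf{E}(FT_p)\geq\dim\mathsf{E}(L_p)\geq\dim\Ext^1_J(M,L_p).
\]
By Lemma \ref{kronecker} the last term is at least $2d_q(Y)-d_p(Y)$.

(3) Take a triangle $U^1\to U^0\to Y[-1]\to U^1[1]$ with $U^0,U^1\in\add T$. Then
\[
\Hom(T_q,Y[-1])=\coker\bigl(\Hom(T_q,U^1)\to\Hom(T_q,U^0)\bigr).
\]
Put $G(U):=F(U[2])$. By Serre duality, $G$ is an equivalence from $\add T$ to the category of injective $J$-modules, and $G(T_q)$ is the injective hull of $L_q$. Since $F(U^0[1])=0$, the triangle gives an injective copresentation
\[
0\to M\to G(U^1)\to G(U^0).
\]
Set $\mathsf{E}'(N):=\coker\bigl(\Hom_J(N,G(U^1))\to\Hom_J(N,G(U^0))\bigr)$. Then $\Ext^1_J(N,M)$ is a subspace of $\mathsf{E}'(N)$, and $\mathsf{E}'$ takes injections to surjections. Hence
\[
d_q(Y[-1])=\dim\mathsf{E}'(G(T_q))\geq\dim\mathsf{E}'(L_q)\geq\dim\Ext^1_J(L_q,M).
\]
By Lemma \ref{kronecker} the last term is at least $2d_p(Y)-d_q(Y)$.
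\end{proof}

\subsection{Connectedness of the Rigid Complex}

\begin{thm}\label{main}
Under the assumptions of Section \ref{sec.main}, the complex $\Delta(\cC)$ is connected.
\end{thm}

\begin{proof}
Let $Y$ be any vertex. We show that $Y\sim T_p[1]$. For $k\in\mathbb{Z}$ put
\[
x_{2k}:=d_p(Y[k]),\qquad x_{2k+1}:=d_q(Y[k]).
\]
Parts (2) and (3) of Proposition \ref{estimates}, applied to $Y[k]$, say that $x_{r-1}+x_{r+1}\geq2x_r$ for every $r\in\mathbb{Z}$. Thus the integers $x_{r+1}-x_r$ are nondecreasing in $r$. Since all $x_r$ are nonnegative, these differences cannot all be negative, and cannot all be positive. They are therefore nonnegative for $r\gg0$ and nonpositive for $r\ll0$.

Put $\delta:=d_q-d_p$. We have shown that for large $k$,
\[
\delta(Y[-2k])\leq0\leq\delta(Y[2k]).
\]
By Proposition \ref{serre}, the vertices $Y[-2k]$ and $Y[2k]$ are joined by an edge path in the component of $Y$. If $\delta$ vanishes at a vertex of this path, let $Z$ be that vertex. Otherwise the path has an edge $\{Z_-,Z_+\}$ with $\delta(Z_-)<0<\delta(Z_+)$, and we put
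\[
Z:=Z_-^{\oplus\delta(Z_+)}\oplus Z_+^{\oplus|\delta(Z_-)|}.
\]
In either case $Z$ is a nonzero rigid object with $Z\sim Y$ and $\delta(Z)=0$. Proposition \ref{estimates}(1) gives $\Hom(T_p,Z)=0$, that is, $e_{T_p[1]}(Z)=0$. Hence $Z\oplus T_p[1]$ is rigid, and $Y\sim Z\sim T_p[1]$.
\end{proof}

\section{Reachability}\label{sec.reach}

\begin{thm}\label{criterion}
Let $(Q,W)$ be non-degenerate and Jacobi-finite, and let $Q$ have a reddening sequence. Suppose that every connected full subquiver $R$ with $\det B_R\neq0$ of a quiver mutation equivalent to $Q$ can be mutated to a quiver that is acyclic or has a separating multiple arrow. Then every rigid object of $\cC_{Q,W}$ is reachable.
\end{thm}

\begin{proof}
Write $\cC=\cC_{Q,W}$. Let $U\oplus S$ be a reachable cluster-tilting object, where $S$ has $r$ indecomposable summands. We prove by induction on $r$ that every cluster-tilting object containing $U$ is obtained from $U\oplus S$ by mutations that fix $U$. The case $U=0$ is the theorem. The cases $r\leq1$ follow from Theorem \ref{basics}(2).

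Let $r\geq2$, and let $\cC_U$ be the reduction of Theorem \ref{basics}(3). The endomorphism algebra of $S$ in $\cC_U$ is the quotient of $\End(U\oplus S)$ by the idempotent of $U$. By Theorem \ref{qp}(1), it is the Jacobian algebra of a potential on a full subquiver $R$ of a quiver mutation equivalent to $Q$. Mutating $S$ mutates $R$. We claim that $\Delta(\cC_U)$ is connected.
\begin{itemize}
\item Suppose that $R$ is disconnected. Then the Jacobian algebra is a product. By Theorem \ref{basics}(4), $\Delta(\cC_U)$ is a join of two nonempty complexes, and is connected.
\item Suppose that $\det B_R=0$. By Theorem \ref{qp}(2) and (3), $R$ has a reddening sequence, which joins $S$ to its suspension in $\cC_U$. As $r\geq2$, consecutive cluster-tilting objects along it share a summand. Lemma \ref{cases}(2) now gives the claim.
\item In the remaining case we may mutate $S$ until $R$ is acyclic or has a separating multiple arrow. The claim then follows from Theorem \ref{basics}(5) or from Theorem \ref{main}, respectively.
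\end{itemize}

Let $\mathcal{K}$ be the set of cluster-tilting objects obtained from $U\oplus S$ by mutations that fix $U$. Suppose that a vertex $X$ of $\Delta(\cC_U)$ is a summand of a member of $\mathcal{K}$. By the inductive hypothesis for $U\oplus X$, every cluster-tilting object containing $U\oplus X$ belongs to $\mathcal{K}$. If $X'$ is adjacent to $X$, then $U\oplus X\oplus X'$ is contained in some cluster-tilting object. So $X'$ is also a summand of a member of $\mathcal{K}$. By connectedness, this holds for every vertex of $\Delta(\cC_U)$. Hence every cluster-tilting object containing $U$ belongs to $\mathcal{K}$.
\end{proof}

\begin{cor}\label{four}
Let $(Q,W)$ be non-degenerate and Jacobi-finite. If $Q$ has four vertices, a reddening sequence and a separating multiple arrow, then every rigid object of $\cC_{Q,W}$ is reachable.
\end{cor}

\begin{proof}
A skew-symmetric matrix of odd size is singular. So a quiver $R$ as in Theorem \ref{criterion} either has two vertices and is acyclic, or is mutation equivalent to $Q$.
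\end{proof}

\begin{exmp}\label{vortex}
Let $Q$ consist of a cycle $1\to2\to3\to1$ and a vertex $0$ with $z_i\geq1$ arrows $0\to i$ for $i=1,2,3$, where $z_1\geq3$. It is a triangular extension of quivers of types $\mathrm{A}_1$ and $\mathrm{A}_3$, so it has a maximal green sequence \cite{CL}. By Theorem \ref{qp}(4), Corollary \ref{four} applies to every non-degenerate potential on $Q$.

This quiver is mutation-infinite because $z_1\geq3$. It is not mutation-acyclic either. Otherwise Seven's theorem \cite{Sev} would assign signs to the six edges of the underlying complete graph so that a triangle has an odd number of positive edges exactly when it is an oriented cycle. Each edge lies in two triangles, so the number of oriented triangles would be even. But $Q$ has exactly one.
\end{exmp}

\section{Double Bott-Samelson Cells}

Let $\C$ be a symmetric generalized Cartan matrix. Reflection maps identify $\conf^b_d(\mathcal{B})$ with $\conf^e_{db^\circ}(\mathcal{B})$, compatibly with the cluster structures \cite[Section 4.2]{SW}. Each word $\mathbf{i}=(i_1,\dots,i_l)$ of $db^\circ$ gives a seed of the latter \cite[Section 3.1]{SW}, and we write $Q_{\mathbf{i}}$ for its unfrozen quiver.

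The vertices of $Q_{\mathbf{i}}$ on level $i$ are the pairs $s<s'$ of consecutive occurrences of the letter $i$. Consider vertices $(s,s')$ and $(t,t')$ on distinct levels $i$ and $j$, with $s<t$. In the exchange matrix of \cite{SW}, each endpoint of one pair lying inside the other contributes $\pm\C_{ij}/2$. The two contributions cancel if the pairs are nested, and add up if
\begin{equation}\label{interlace}
s<t<s'<t'.
\end{equation}
So there are no arrows between the two vertices unless \eqref{interlace} holds. In that case, up to a global choice of orientation, there are $-\C_{ij}$ arrows from $(s,s')$ to $(t,t')$.

The quiver $Q_{\mathbf{i}}$ has a maximal green sequence \cite[Section 4.1]{SW}. By Theorem \ref{qp}(4), every non-degenerate potential $W$ on it is Jacobi-finite. We call $\cC_{Q_{\mathbf{i}},W}$ the cluster category of the cell. The next theorem holds for any choice of $W$.

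\begin{thm}\label{bs}
Let $I_1\sqcup I_2$ be the index set of $\C$. Let $\mathbf{i}=\mathbf{u}\mathbf{v}\mathbf{u}'\mathbf{v}'$, where $\mathbf{u},\mathbf{u}'$ are words in $I_1$ and $\mathbf{v},\mathbf{v}'$ are words in $I_2$. Suppose that $\C_{ij}\leq-2$ for some letter $i$ common to $\mathbf{u},\mathbf{u}'$ and some letter $j$ common to $\mathbf{v},\mathbf{v}'$. Then $\Delta(\cC_{Q_{\mathbf{i}},W})$ is connected.
\end{thm}

\begin{proof}
Suppose that a pair on a level in $I_1$ interlaces a pair on a level in $I_2$. The first pair then has one endpoint in $\mathbf{u}$ and one in $\mathbf{u}'$, and the second has one endpoint in $\mathbf{v}$ and one in $\mathbf{v}'$. Hence all arrows between levels in $I_1$ and levels in $I_2$ point towards $I_2$, and none of them lies on an oriented cycle.

The last $i$ in $\mathbf{u}$ and the first $i$ in $\mathbf{u}'$ form a vertex. So do the last $j$ in $\mathbf{v}$ and the first $j$ in $\mathbf{v}'$. These two vertices are joined by $-\C_{ij}\geq2$ arrows, so Theorem \ref{main} applies.
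\end{proof}

\appendix

\section{Basics about Cluster Categories}\label{app}

\subsection{Cluster-Tilting Objects}

An object $Y$ of $\cC$ is \emph{rigid} if $\Hom(Y,Y[1])=0$. An object $T$ is \emph{cluster-tilting} if $\add T=\{Y\mid\Hom(T,Y[1])=0\}$.

\begin{thm}\label{basics}
Let $T$ be a cluster-tilting object of $\cC$.
\begin{enumerate}
\item \cite{KR} Every object $Y$ fits in a triangle $T^1\to T^0\to Y\to T^1[1]$ with $T^0,T^1\in\add T$.
\item \cite{ZZ,IY} Every rigid object lies in $\add T'$ for some cluster-tilting object $T'$. Deleting one indecomposable summand from $T'$ leaves an object that is a summand of exactly two cluster-tilting objects. Passing from one to the other is called mutation.
\item \cite{IY} Let $U$ be basic and rigid. The quotient $\cC_U$ of $\{Y\mid\Hom(U,Y[1])=0\}$ by the morphisms that factor through $\add U$ is a Hom-finite $2$-Calabi-Yau triangulated category. The map $Y\mapsto U\oplus Y$ identifies its basic rigid objects, and its cluster-tilting objects, with those of $\cC$ that contain $U$.
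\item \cite[Theorem 4.1]{AIR} The complex $\Delta(\cC)$ is isomorphic to the complex of $\tau$-rigid pairs over $\End(T)$.
\item \cite{BMRRT,Hub} If $\End(T)$ is the path algebra of an acyclic quiver, then any two cluster-tilting objects are related by mutations. (By (4), this reduces to the cluster category of that quiver.)
\end{enumerate}
\end{thm}

\subsection{Indices and Presentations}

Let $S=S_1\oplus\dots\oplus S_n$ be cluster-tilting. Given a triangle $S^1\to S^0\to Y\to S^1[1]$ with $S^0,S^1\in\add S$, the \emph{index} of $Y$ is $\ind_SY=[S^0]-[S^1]\in K_0(\add S)=\mathbb{Z}^n$. It does not depend on the triangle. Let $L_1,\dots,L_n$ be the simple $\End(S)$-modules.

\begin{thm}[{\cite{Pal}, \cite[Theorem 4.4]{Jor}}]\label{index}
There is an integer matrix $\theta_S$ such that for every triangle $X\to E\to Y\xrightarrow{\gamma}X[1]$,
\[
\ind_SE=\ind_SX+\ind_SY-\theta_S\,\dv\im\Hom(S,\gamma).
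\]
Up to a global sign, its entries are $\dim\Ext^1(L_i,L_j)-\dim\Ext^1(L_j,L_i)$. In particular $\theta_S$ is skew-symmetric, and equals $\pm B_R$ for the quiver $R$ of $\End(S)$.
\end{thm}

Identify $\add S$ with the category of projective $\End(S)$-modules. For a morphism $f:S^1\to S^0$ in $\add S$ and a module $M$, let $h(f,M)$ be the dimension of the kernel of $\Hom(S^0,M)\to\Hom(S^1,M)$. A morphism \emph{of weight} $g\in\mathbb{Z}^n$ is a morphism $\bigoplus S_i^{\max(-g_i,0)}\to\bigoplus S_i^{\max(g_i,0)}$. The \emph{tropical $F$-polynomial} of $M$ is
\[
f_M(g):=\max_{L\subset M}\ g\cdot\dv L,
\]
where $L$ runs over the submodules of $M$.

\begin{thm}[{\cite[Theorem 3.6]{Fei}}]\label{fei}
For every $M$ and $g$ there is an integer $N_0\geq1$ such that, for each positive multiple $N$ of $N_0$, a general morphism $f$ of weight $Ng$ satisfies $h(f,M)=f_M(Ng)$.
\end{thm}

\subsection{Quivers with Potential}

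We use the terminology of \cite{DWZ}. In particular, Jacobian algebras are completed. If $(Q,W)$ is Jacobi-finite, then $\cC_{Q,W}$ is a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated category. It has a cluster-tilting object $T$ whose endomorphism algebra is the Jacobian algebra \cite{Ami,KY}.

\begin{thm}\label{qp}
Let $W$ be a non-degenerate potential on $Q$. In (1) and (3), assume that it is Jacobi-finite.
\begin{enumerate}
\item \cite{KY} The endomorphism algebra of an iterated mutation of $T$ is the Jacobian algebra of the corresponding iterated mutation of $(Q,W)$.
\item \cite{Mul} The existence of a reddening sequence is preserved by mutation and by passing to full subquivers.
\item \cite{DK,FK} Let $U\oplus S$ be a reachable cluster-tilting object. In $\cC_U$, the indices with respect to $S$ of the summands of iterated mutations of $S$ are the $g$-vectors of the quiver of $S$, and rigid objects are determined by their indices. Consequently, if that quiver has a reddening sequence, then $S$ is related by mutations to its suspension in $\cC_U$.
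\item \cite[Proposition 8.1]{BDP} If $Q$ has a maximal green sequence, then $(Q,W)$ is Jacobi-finite.
\end{enumerate}
\end{thm}

\end{document}
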